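\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Conditional Feasibility of Beliefs by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several agents privately learn about a random state. Arieli, Babichenko, and Sandomirskiy showed that their state-conditional belief distributions are jointly feasible exactly when they are feasible agent by agent. We derive this theorem from the definition of a posterior by one change of variables. The resulting identity also gives a short proof of the duality for multi-receiver persuasion, including the existence of primal and dual optima.
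\end{abstract}

\section{Introduction}

In the persuasion model of \citet{KG}, a sender chooses among the belief distributions that some signal can generate. With one receiver, these feasible distributions are easy to describe. With several privately informed receivers they are not, because Bayesian agents with a common prior can disagree only so much \citep{DDM,ABST}.

\citet*{ABS}, henceforth ABS, found that the difficulty disappears once the state is fixed. Their main theorem says the following.
\begin{quote}
\emph{If each receiver's state-conditional belief distributions are feasible on their own, then every way of coupling them, state by state, is feasible. All feasible families arise in this way.}
\end{quote}

We prove this theorem in three sentences (Theorem~\ref{th}), for any number of receivers and arbitrary measurable signal spaces. The proof uses only the equation that defines a posterior. Rewritten in terms of beliefs, this equation is both necessary and sufficient for feasibility, and it involves one receiver at a time. The revelation principle, on which the original proof relies, becomes a by-product, as does the splitting lemma.

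We then turn to the principal consequence of the theorem in ABS, the dual formula for the sender's value (Proposition~\ref{prop}). One separating hyperplane gives both the formula and an optimal information structure. One smoothing step, applied to all receivers at once, leads to an optimal dual solution.

The two gains differ in size. The original proof of Theorem~\ref{th} is already short. Ours uses the same information structure and a classical identity, so it removes steps and outside inputs but does not introduce a new method. The larger saving is in Proposition~\ref{prop}, whose original proof takes several pages.

\paragraph{Structure of the paper.} Section~\ref{sec:feas} proves the feasibility theorem. Section~\ref{sec:pers} states the duality, which is proved in the appendix. Section~\ref{sec:concl} records two extensions.

\paragraph{Related literature.}
Using beliefs as signals goes back to \citet{Bl} and underlies the splitting lemma \citep{AM,KG}. The fact that posteriors are exactly the calibrated forecasts is standard in the study of coherent distributions; see \citet{DDM} and \citet{BP}. The closest precursor of our argument is Proposition~1.5 of \citet{CO}, who credit a variant to \citet{ABST}. For two states and two agents, it characterizes unconditional feasibility by a decomposition that satisfies our identity~\eqref{eq:cal}. For any finite state space, this identity appears in Appendix~A of ABS, where it is deduced from the theorem. \citet{Za} adapts the coupling idea to receivers arranged in a forest.

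The dual formula is due to ABS and extends the one-receiver duality of \citet{DK}; \citet{Kr} applies a version of it. Our proof borrows two devices from optimal transportation. The first is to obtain duality directly from the Hahn--Banach theorem, as in \citet{Ed}. The second is to regularize the dual variables and apply the Arzel\`a--Ascoli theorem \citep[see][]{Sa}. ABS also take this second step; we shorten it with the envelope formula of \citet{Mc}.

\section{Feasible Belief Distributions}\label{sec:feas}

The model is that of ABS. The state $\omega$ lies in a finite set $\Omega$ and has a full-support prior $p$. The receivers are $N=\{1,\ldots,n\}$, and $X=\Delta(\Omega)$ is the simplex of beliefs. An \emph{information structure} consists of measurable spaces $S_1,\ldots,S_n$ and, for each state, a distribution $\pi^\omega$ on $S_1\times\cdots\times S_n$. Receiver $i$ observes the coordinate $s_i$.

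For any family $(\nu^\omega)_{\omega\in\Omega}$ of distributions on a product space, we write $\nu_i^\omega$ for the $i$-th marginal of $\nu^\omega$ and put $\nu_i=\sum_\omega p(\omega)\nu_i^\omega$.

Receiver $i$'s \emph{belief} $x_i=b_i(s_i)$ is the conditional distribution of the state given $s_i$. By the definition of conditional probability, this means that $b_i\colon S_i\to X$ is measurable and
\begin{equation}\label{eq:post}
p(\omega)\,\pi_i^\omega(E)=\int_E b_i(s)(\omega)\dd\pi_i(s)
\qquad\text{for all $\omega\in\Omega$ and measurable $E\subset S_i$.}
\end{equation}
Such a map is unique up to a $\pi_i$-null set. That set is null in every state, so the choice of $b_i$ does not affect the next definition.

\begin{definition}
An information structure \emph{induces} the family $(\mu^\omega)_{\omega\in\Omega}$ if, for each $\omega$, the distribution of $\big(b_1(s_1),\ldots,b_n(s_n)\big)$ under $\pi^\omega$ is $\mu^\omega$. A family is \emph{feasible} if some information structure induces it.
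\end{definition}

The equivalence of (a) and (b) below is Theorem~1 of ABS.

\begin{theorem}[conditional feasibility]\label{th}
For distributions $(\mu^\omega)_{\omega\in\Omega}$ on $X^N$, the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] the family $(\mu^\omega)_{\omega\in\Omega}$ is feasible;
\item[\textup{(b)}] for each $i$, the family $(\mu_i^\omega)_{\omega\in\Omega}$ is feasible for a single receiver;
\item[\textup{(c)}] for each $i$,
\begin{equation}\label{eq:cal}
p(\omega)\,\mu_i^\omega(A)=\int_A x(\omega)\dd\mu_i(x)
\qquad\text{for all $\omega\in\Omega$ and Borel $A\subset X$.}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
If an information structure induces $(\mu^\omega)$, then $b_i$ carries each $\pi_i^\omega$ to $\mu_i^\omega$, so the substitution $x=b_i(s)$ turns \eqref{eq:post} with $E=b_i^{-1}(A)$ into \eqref{eq:cal}. Conversely, \eqref{eq:cal} is exactly \eqref{eq:post} for $S_i=X$, $\pi^\omega=\mu^\omega$, and $b_i(s)=s$, so this information structure induces $(\mu^\omega)$. Hence (a)$\Leftrightarrow$(c), and the one-receiver case of this equivalence gives (b)$\Leftrightarrow$(c).
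\end{proof}

\paragraph{Comparison to the original proof.}
ABS choose $n$ one-receiver information structures and invoke the revelation principle to make each signal equal to its belief. They then build the joint structure and transfer the posteriors to it by comparing distributions. To reach the explicit condition (c), they add the splitting lemma and a likelihood-ratio formula.

The proof above needs no intermediate structures, and it yields these three tools. The revelation principle holds because the second sentence implements every feasible family with signals equal to beliefs. The likelihood-ratio formula is \eqref{eq:cal} itself. For the splitting lemma, $A=X$ in \eqref{eq:cal} shows that $\mu_i$ has mean $p$. Conversely, if $\lambda\in\Delta(X)$ has mean $p$, the distributions with densities $x(\omega)/p(\omega)$ with respect to $\lambda$ average to $\lambda$ and satisfy \eqref{eq:cal}.

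\medskip
One might hope to skip even the change of variables, by keeping each receiver's original signals and merely correlating them. In the generality of the theorem this is impossible, as a standard construction from measure theory shows.

\begin{example}[the original signals may not suffice]
Let $\Omega=\{\ell,h\}$ with the uniform prior. Split $[0,1]$ into disjoint sets $S_1,S_2$, both of Lebesgue outer measure one, and give each the trace of the Borel sigma field. For Borel $A\subset[0,1]$, put
\[
\pi_i^\ell(A\cap S_i)=\int_A 2t\dd t,\qquad \pi_i^h(A\cap S_i)=\int_A 2(1-t)\dd t.
\]
These distributions are well defined because a Borel set disjoint from $S_i$ is null. After signal $t$, either receiver assigns probability $t$ to $\ell$, and the two have the same conditional belief distributions. By Theorem~\ref{th}, the coupling with $x_1=x_2$ is feasible. No coupling of the original signals induces it, since $s_1\ne s_2$ everywhere on $S_1\times S_2$.
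\end{example}

\section{Implications for Persuasion}\label{sec:pers}

In a first-order persuasion problem, the sender's utility in state $\omega$ is an upper semicontinuous function $v^\omega\colon X^N\to\R$ of the beliefs. Her value is
\[
\val=\sup_I\ \E_I\big[v^\omega(x_1,\ldots,x_n)\big],
\]
where $I$ ranges over information structures. By Theorem~\ref{th}, this is a linear program in $(\mu^\omega)$ with constraints~\eqref{eq:cal}.

To write its dual, regard $v$ as a function on the compact metric space $K=\Omega\times X^N$. Let $U$ be the linear space of functions on $K$ of the form
\begin{equation}\label{eq:U}
u^\omega(x_1,\ldots,x_n)=V^\omega+\sum_{i\in N}\varphi_i^\omega(x_i),
\qquad\text{where}\quad \sum_{\omega\in\Omega}x(\omega)\varphi_i^\omega(x)=0\ \text{ for all $i$ and $x$,}
\end{equation}
with $V^\omega\in\R$ and continuous $\varphi_i^\omega\colon X\to\R$. The \emph{cost} of $u$ is
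\[
c(u)=\sum_\omega p(\omega)\,u^\omega(p,\ldots,p)=\sum_\omega p(\omega)V^\omega.
\]
The next statement combines Proposition~1 of ABS with the existence result in their Appendix~B.

\begin{proposition}[duality]\label{prop}
An optimal information structure exists, and
\begin{equation}\label{eq:dual}
\val=\inf\{c(u)\colon\ u\in U,\ u\geq v\}.
\end{equation}
If $v$ is continuous, the infimum is attained. If $v$ is Lipschitz, it is attained with Lipschitz $\varphi_i^\omega$.
\end{proposition}

The proof is in Appendix~\ref{app}. We separate the continuous functions lying strictly above $v$ from the elements of $U$ whose cost equals the infimum. The separating functional is a probability distribution that satisfies \eqref{eq:cal}, and it is itself an optimal information structure.

\paragraph{Comparison to the original proof.}
ABS obtain a primal optimum from weak compactness of the feasible set. They obtain \eqref{eq:dual} by applying Sion's minimax theorem to an auxiliary game. The separation argument replaces both steps and needs no topology on distributions. For the dual optimum, ABS modify the functions one receiver at a time, restoring the equality in \eqref{eq:U} and tracking estimates after each modification. We relax that equality to an inequality, smooth all the functions simultaneously, and restore the equality once.

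\section{Conclusion}\label{sec:concl}

The proof of Theorem~\ref{th} uses only that a belief is a conditional expectation. It therefore applies to two settings that ABS raise in their conclusion. In both, we work with the joint distribution of the state and the receivers' posteriors, whose state marginal is the prior.

\paragraph{Infinite state spaces.}
Let $\Omega$ be a standard Borel space. The posterior is defined by $\E\big[(\one_F(\omega)-x_i(F))\,\one_E(s_i)\big]=0$ for all measurable $F$ and $E$. Taking $E=b_i^{-1}(A)$ gives
\[
\E\big[(\one_F(\omega)-x_i(F))\,\one_A(x_i)\big]=0\qquad\text{for all measurable $F\subset\Omega$, $A\subset\Delta(\Omega)$.}
\]
Conversely, this identity says that the signal $s_i=x_i$ induces the belief $x_i$. Feasibility is thus again a separate condition on each pair $(\omega,x_i)$.

\paragraph{Posterior means.}
Let $\omega$ be real and integrable. The same two steps show that a distribution of $(\omega,m_1,\ldots,m_n)$ can arise with $m_i=\E[\omega\mid s_i]$ if and only if $\E\big[(\omega-m_i)\one_A(m_i)\big]=0$ for all $i$ and Borel $A\subset\R$. This is the familiar martingale condition. Unlike \eqref{eq:cal}, it does not express the conditional distributions through the unconditional one.

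\appendix

\section{Proof of Proposition~\ref{prop}}\label{app}

We use three textbook facts about the space $C(Z)$ of continuous functions on a compact metric space $Z$, with the supremum norm.
\begin{itemize}
\item \emph{Separation} \citep[Theorem~3.4(a)]{Ru}. If $G$ and $H$ are disjoint nonempty convex sets and $G$ is open, some continuous linear functional $L$ satisfies $L(f)>L(u)$ for all $f\in G$ and $u\in H$.
\item \emph{Riesz representation.} A linear functional that is nonnegative on nonnegative functions is the integral against a unique finite Borel measure.
\item \emph{Arzel\`a--Ascoli.} A closed, bounded, equicontinuous set is compact.
\end{itemize}
We first restate \eqref{eq:cal} in terms of $U$.

\begin{lemma}\label{lm}
A distribution $P$ on $K$ is the distribution of $(\omega,x_1,\ldots,x_n)$ under some information structure if and only if $\int u\dd P=c(u)$ for all $u\in U$.
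\end{lemma}

\begin{proof}
Either condition forces the state marginal of $P$ to be $p$; for the second, take all $\varphi_i^\omega=0$. Let $\mu^\omega$ be the conditional distributions of $P$. For $u$ as in \eqref{eq:U},
\[
\int u\dd P-c(u)=\sum_{i}\sum_\omega p(\omega)\int\varphi_i^\omega\dd\mu_i^\omega .
\]
If $(\mu^\omega)$ is feasible, then by \eqref{eq:cal} the $i$-th term equals $\int\sum_\omega x(\omega)\varphi_i^\omega(x)\dd\mu_i(x)=0$.

For the converse, fix a receiver $i$, a state $\theta$, and $h\in C(X)$. Take $\varphi_i^\omega(x)=\big(\one[\omega=\theta]-x(\theta)\big)h(x)$, and $\varphi_j^\omega=0$ for $j\neq i$. These functions satisfy the constraint in \eqref{eq:U}, so
\[
p(\theta)\int h\dd\mu_i^\theta=\int x(\theta)h(x)\dd\mu_i(x).
\]
Since $h$ is arbitrary, \eqref{eq:cal} holds, and $(\mu^\omega)$ is feasible by Theorem~\ref{th}.
\end{proof}

\paragraph{Duality and the primal optimum.}
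Let $D$ be the infimum in \eqref{eq:dual}. It is finite, because $\sum_\omega p(\omega)v^\omega(p,\ldots,p)\le D\le\max v$. Lemma~\ref{lm} gives $\val\le D$. It remains to find an information structure that earns at least $D$.

Consider the nonempty convex sets
\[
G=\{f\in C(K)\colon f>v\text{ everywhere}\},\qquad H=\{u\in U\colon c(u)=D\}.
\]
For $f\in G$, the lower semicontinuous function $f-v$ has a positive minimum, so $G$ is open. The sets are disjoint: if $u$ belonged to both, then for small $\varepsilon>0$ the function $u-\varepsilon\in U$ would dominate $v$ at cost $D-\varepsilon$. Choose $L$ with $L(f)>L(u)$ for all $f\in G$ and $u\in H$. In particular, $L$ is nonzero, bounded below on $G$, and bounded above on $H$.

If $f\in G$ and $g\geq0$ is continuous, then $f+tg\in G$ for all $t\ge0$, so $L(g)\ge0$. After positive rescaling, $L$ is therefore the integral against a probability distribution $P$.

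If $u\in U$, then $D+t\,(u-c(u))\in H$ for all $t\in\R$, so $\int u\dd P=c(u)$. By Lemma~\ref{lm}, $P$ comes from an information structure.

Finally, the constant $D$ lies in $H$, so $\int f\dd P>D$ for all $f\in G$. Let $d$ be a metric on $K$. Since $v$ is upper semicontinuous, the functions $f_k(z)=\frac1k+\max_{z'\in K}\big(v(z')-k\,d(z,z')\big)$ belong to $G$ and decrease pointwise to $v$. Monotone convergence gives $\int v\dd P\ge D$. Thus $\val=D$, and $P$ attains it.

\paragraph{The dual optimum.}
Let $v$ be continuous and put $M=\max|v|$. Let $\rho(x,y)$ be the largest absolute change in $v^\omega$ caused by moving one argument from $x$ to $y$, the maximum being over the state, the receiver, and the remaining arguments. Then $\rho$ is a continuous pseudometric on $X$. Moving the arguments one at a time gives
\begin{equation}\label{eq:rho}
v^\omega(x_1,\ldots,x_n)\le v^\omega(y_1,\ldots,y_n)+\sum_i\rho(x_i,y_i).
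\end{equation}
Let $Q$ be the set of collections $(V,g)$ of numbers $V^\omega$ and functions $g_i^\omega\in C(X)$ such that $\sum_\omega p(\omega)V^\omega\le M$ and, for all values of the indices and arguments,
\begin{align}
v^\omega(x_1,\ldots,x_n)&\le V^\omega+\textstyle\sum_i g_i^\omega(x_i),\label{eq:a}\\
\textstyle\sum_\omega x(\omega)g_i^\omega(x)&\le0,\label{eq:b}\\
|g_i^\omega(x)-g_i^\omega(y)|&\le\rho(x,y).\label{eq:c}
\end{align}

We claim that $D$ is the infimum of $\sum_\omega p(\omega)V^\omega$ over $Q$. Since the constant $M$ dominates $v$, it suffices in \eqref{eq:dual} to consider $u\geq v$ with $c(u)\le M$. Write such a $u$ as in \eqref{eq:U}, keep $V$, and set
\[
g_i^\omega(x)=\min_{y\in X}\big(\varphi_i^\omega(y)+\rho(x,y)\big).
\]
Inequality \eqref{eq:a} follows by bounding $v$ by $u$ on the right of \eqref{eq:rho} and minimizing over each $y_i$. Inequality \eqref{eq:b} follows from $g_i^\omega\le\varphi_i^\omega$, and \eqref{eq:c} from the triangle inequality. Hence $(V,g)\in Q$. Conversely, given $(V,g)\in Q$, keep $V$ and set
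\begin{equation}\label{eq:back}
\varphi_i^\omega(x)=g_i^\omega(x)-\sum_{\theta\in\Omega}x(\theta)g_i^\theta(x).
\end{equation}
This defines some $u\in U$. By \eqref{eq:b} we have $\varphi_i^\omega\ge g_i^\omega$, so $u\ge v$ by \eqref{eq:a}. The claim follows.

It remains to show that $Q$ is compact. It is closed, and its functions are equicontinuous by \eqref{eq:c}. To bound it, evaluate \eqref{eq:a} and \eqref{eq:b} with every belief equal to the point mass $\delta_\omega$:
\[
0\le -g_i^\omega(\delta_\omega)\le-\sum_j g_j^\omega(\delta_\omega)\le V^\omega+M.
\]
The nonnegative numbers $V^\omega+M$ have $p$-average at most $2M$, so each is at most $2M/p(\omega)$. This bounds $V^\omega$ and $g_i^\omega(\delta_\omega)$, and \eqref{eq:c} then bounds $g_i^\omega$ on all of $X$. By the Arzel\`a--Ascoli theorem, $Q$ is compact.

The infimum over $Q$ is therefore attained, and \eqref{eq:back} turns a minimizer into a minimizer of \eqref{eq:dual}. If $v$ is Lipschitz, then so is each $g_i^\omega$ by \eqref{eq:c}, and so is each $\varphi_i^\omega$ by \eqref{eq:back}. \qed

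\end{document}
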